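\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cp}{cap}

\title[Cut Times of Random Walks on Groups]{Cut Times of Random Walks on Groups\\ (via Optimal Milestoning)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cut time of a path is a time at which its past and its future are disjoint. Transient symmetric random walks on groups are known to have infinitely many cut times if their steps are bounded or if the group has at least cubic growth. Here we show that this fails in general, already on $\ZZ$ and $\ZZ^2$, and we locate the threshold. Let $p_n$ be the return probabilities of the lazy walk and $g_n=\sum_{k\ge n}p_k$. If $np_n$ is comparable to a monotone sequence, the walk has infinitely many cut times if and only if
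\[
\sum_n \frac{p_n}{g_n\log\bigl(2+1/(np_n)\bigr)}=\infty .
\]
We also determine all countable groups that carry a transient symmetric walk with finitely many cut times. The proofs use the principle of optimal milestoning: the walk is observed on level sets of committor functions, where its crossings obey one-dimensional laws.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A transient random walk visits each point only finitely often, yet its path may intersect itself on every scale. Cut times, at which the past and the future of the path are disjoint, mark the places where it comes apart. They survive loop erasure, they force the electrical resistance of the path to grow, and they split the path into pieces that are independent given the numbers of crossings of the edges. It is therefore a basic problem to decide which transient walks have infinitely many of them.

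The study of cut times goes back to Erd\H{o}s and Taylor \cite{ET60}. After work of Lawler (see \cite{L91}), James and Peres \cite{JP96} and Blach\`ere \cite{B03} proved that transient centered walks with bounded steps on finitely generated groups have infinitely many cut times. Without translation invariance this can fail. James, Lyons and Peres \cite{JLP08} found a transient birth-and-death chain with finitely many cut times, and Cs\'aki, F\"oldes and R\'ev\'esz \cite{CFR10} gave a series test for such chains. Benjamini, Gurel-Gurevich and Schramm \cite{BGS11} found an example of bounded degree, although the expected number of cut times is always infinite. The strongest positive result is due to Halberstam and Hutchcroft \cite{HH23}: a Markov chain has infinitely many cut times if its Green function decays along the path at least like $\exp(-\log n/\log\log n)$, or more generally at a rate that passes an integral test, which is sharp for birth-and-death chains. (One early motivation, a conjecture of Diaconis and Freedman, has since been proved by other means \cite{HH24}.)

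The theorem of \cite{HH23} covers all irreducible walks on groups of at least cubic growth. It does not cover barely transient walks on $\ZZ$ or $\ZZ^2$, whose Green function decays logarithmically or more slowly. To our knowledge it has remained open whether \emph{every} transient random walk on a group has infinitely many cut times. We show that the answer is no. We also give a necessary and sufficient condition for symmetric walks with regular return probabilities, and we classify the groups on which the exceptional walks exist. The threshold on groups lies far beyond the one for general chains: it is obtained from the rate above by replacing $n$ with $\log n$.

Our approach comes from optimal milestoning, which was proposed in \cite{VVCE08} and justified by Lin, Lu and Vanden-Eijnden \cite{LLV}. They observe a diffusion on a family of nested surfaces, called milestones, and prove that \emph{if the milestones are level sets of a committor function, the indices of the successive milestones form a birth-and-death chain whose transition probabilities depend only on the levels.} We use this principle in two ways. With the committor of the origin, we show that the past of a barely transient walk is hit almost exactly when the corresponding milestone is, which transfers the absence of cut times from the birth-and-death chain to the walk. With the committor of the past itself, we bound how much cut times can cluster. Level sets of the Green function also appear in \cite{JP96,BGS11,HH23}, where a cut time is produced by a permanent drop of that function. Our cut times are not of this kind. We count all of them, weighted by the growth of the capacity of the path, and this accounts for the different threshold.

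Sec.~\ref{sec:setup} gives the set-up and the main results. In Sec.~\ref{sec:warmup} we construct the milestoning process of the walk. The two halves of the series test are proved in Secs.~\ref{sec:finite} and~\ref{sec:infinite}. Sec.~\ref{sec:groups} treats lattices and general groups, and Sec.~\ref{sec:conclusion} says what is left open. Three technical proofs are placed in appendices.

\section{Set-up and main results}
\label{sec:setup}

\subsection{Set-up}

Let $\Gamma$ be a countable group with identity $o$, and let $\mu$ be a symmetric probability measure on $\Gamma$. The random walk is $X_n=X_0\gamma_1\cdots\gamma_n$, where the $\gamma_i$ are independent with law $\mu$. It starts at $o$ under $\PP$ and at $x$ under $\PP_x$, and $(\FF_n)$ is its filtration. We write $X[a,b]=\{X_n:a\le n\le b\}$, and similarly for half-open intervals.

\begin{definition}[Cut times]
An integer $n\ge0$ is a \emph{cut time} if $X[0,n]\cap X[n+1,\infty)=\emptyset$.
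\end{definition}

Unless stated otherwise the walk is transient, and $\mu(o)\ge1/2$.

\begin{remark}\label{rem:01}
The condition $\mu(o)\ge 1/2$ costs nothing, because inserting pauses does not change the number of cut times. By transience, deleting the first $k$ steps changes only finitely many cut times. Hence, by Kolmogorov's law, the probability of infinitely many cut times is $0$ or $1$.
\end{remark}

The kernel $P(x,y)=\mu(x^{-1}y)$ is symmetric and positive semidefinite. Set
\[
p_n=P^n(o,o),\qquad g_n=\sum_{k\ge n}p_k,\qquad G_n=\sum_{k\ge n}P^k,\qquad G=G_0 .
\]
We will use the following elementary facts freely:
\begin{equation}\label{eq:basic}
\begin{gathered}
P^n(x,y)\le p_n,\qquad \tfrac12p_n\le p_{n+1}\le p_n,\qquad (n+1)p_n\le g_0,\qquad np_n\to0,\\
G_k(x,y)\le g_k,\qquad \EE\, G_k(o,X_n)=g_{k+n}.
\end{gathered}
\end{equation}
The letters $c$ and $C$ denote positive constants that may depend on the walk.

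\begin{definition}[Committor and capacity]
For a finite set $A\subset\Gamma$, let
\[
q_A(x)=\PP_x\bigl[X_n\notin A\text{ for all }n\ge0\bigr],\qquad
e_A(x)=\one_A(x)\,\PP_x\bigl[X_n\notin A\text{ for all }n\ge1\bigr].
\]
We call $q_A$ the \emph{committor} of $A$, and $\Cp A=\sum_xe_A(x)$ its \emph{capacity}.
\end{definition}

Decomposing according to the last visit to $A$ gives
\begin{equation}\label{eq:lastexit}
1-q_A(x)=\sum_yG(x,y)e_A(y).
\end{equation}
If $\rho$ is a probability measure on $A$, then $1=\langle\rho,Ge_A\rangle^2\le\langle\rho,G\rho\rangle\Cp A$. In particular
\begin{equation}\label{eq:energy}
\Cp X[0,n)\ge \frac1{W_n},\qquad W_n=\frac1{n^2}\sum_{i,j<n}G(X_i,X_j),\qquad
\EE W_n=\frac1{n^2}\sum_{i,j<n}g_{|i-j|}.
\end{equation}

\subsection{Main results}

Introduce the upper and lower envelopes of $np_n$,
\[
\eps_n^+=\sup_{k\ge n}kp_k,\qquad \eps_n^-=\min_{1\le k\le n}kp_k ,
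\]
and for a positive sequence $\eps=(\eps_n)$ put
\[
S(\eps)=\sum_{n\ge1}\frac{p_n}{g_n\log(2+1/\eps_n)} .
\]

\begin{theorem}\label{th:test}
For every transient symmetric random walk on a countable group, the following hold almost surely.
\begin{itemize}
\item[(i)] If $S(\eps^+)<\infty$, there are finitely many cut times.
\item[(ii)] If $S(\eps^-)=\infty$, there are infinitely many cut times.
\end{itemize}
\end{theorem}

If $np_n$ is comparable to a nonincreasing sequence, both envelopes are comparable to $np_n$, and we obtain an exact test.

\begin{corollary}\label{cor:test}
Suppose that $np_n$ is within constant factors of a nonincreasing sequence. Then there are almost surely infinitely many cut times if
\[
\sum_{n\ge1} \frac{p_n}{g_n\log\bigl(2+1/(np_n)\bigr)}=\infty ,
\]
and almost surely finitely many otherwise.
\end{corollary}

For instance, if $p_n$ is comparable to the decrements of the sequence
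\[
\exp\bigl(-\log\log n/(\log\log\log n)^\beta\bigr),\qquad \beta>0,
\]
there are infinitely many cut times exactly when $\beta\le1$. Explicit walks on $\ZZ$ and $\ZZ^2$ on both sides of the test are given in Sec.~\ref{sec:lattices}.

\begin{theorem}\label{th:groups}
For a countably infinite group $\Gamma$, the following are equivalent.
\begin{itemize}
\item[(a)] Some transient symmetric walk whose steps generate $\Gamma$ has almost surely finitely many cut times.
\item[(b)] Every finitely generated subgroup of $\Gamma$ has at most quadratic growth, that is, it is finite or virtually $\ZZ$ or $\ZZ^2$.
\end{itemize}
\end{theorem}

The implication (a)$\Rightarrow$(b) follows from \cite{HH23}. The converse is new.

We will work with blocks of time on which $g_n$ halves. For $l\ge1$ let
\[
s_l=\min\{n:g_n\le2^{-l}\}.
\]

\begin{lemma}\label{lem:blocks}
Let $\eps$ be positive and nonincreasing, and let $b_l=\log(2+1/\eps_{s_l})$. Then $S(\eps)<\infty$ if and only if $\sum_l1/b_l<\infty$.
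\end{lemma}

\begin{proof}
The sum of $p_n/g_n$ over $s_l\le n<s_{l+1}$ is at most $2$. Since $g_{n+1}\ge g_n/2$, we have $g_{s_l}>2^{-l-1}$, so the sum over $s_l\le n<s_{l+2}$ is at least $1/4$. The claim follows by monotonicity.
\end{proof}

\section{Warm-up: the milestoning process}
\label{sec:warmup}

The function $G(o,\cdot)/g_0=1-q_{\{o\}}$ is the committor between the origin and infinity, and we take its level sets as milestones. Unlike a diffusion, the walk can jump over them. We repair this by filling in its jumps with Brownian motion.

\begin{lemma}\label{lem:embed}
The walk can be constructed together with a Brownian motion $B$ started at $g_0$ and stopping times $0=T_0\le T_1\le\cdots$ such that $B(T_n)=G(o,X_n)$ and $B>0$ on $[0,T_n]$ for all $n$. Moreover, for $\lambda>0$,
\begin{equation}\label{eq:min}
\PP\Bigl[\min_{u\le T_n}B(u)\le g_n-\lambda\Bigr]\le\frac{np_n}{\lambda}.
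\end{equation}
\end{lemma}

\begin{proof}
Suppose that $T_n$ and $X_n=x$ have been constructed. If $Y$ has law $P(x,\cdot)$, then $G(o,Y)$ is positive and bounded, with mean $G(o,x)-\one_{\{x=o\}}$. Wait until $B$ comes down to this mean. Then embed the law of $G(o,Y)$ by Skorokhod's construction, which stops $B$ when it leaves an independent random interval whose endpoints are possible values of $G(o,Y)$. This defines $T_{n+1}$ and keeps $B$ positive. Finally, draw $X_{n+1}$ from $P(x,\cdot)$ conditioned on $G(o,X_{n+1})=B(T_{n+1})$. We include the auxiliary randomness in the filtration of $B$.

The process $(g_n-B(u\wedge T_n))^+$ is a bounded submartingale. By \eqref{eq:basic}, its terminal value has mean at most
\[
\EE[g_n-G_n(o,X_n)]=g_n-g_{2n}\le np_n .
\]
Doob's inequality gives \eqref{eq:min}.
\end{proof}

Given levels $z_0<z_1<\cdots$, the indices of the successive levels visited by $B$ form a birth-and-death chain, which moves from $j$ to $j+1$ with probability $(z_j-z_{j-1})/(z_{j+1}-z_{j-1})$. This is the index chain of optimal milestoning \cite{LLV}. We need one property of it: when the levels are finely and evenly spaced, it is unlikely to pass any of them without backtracking. The proof is the counting argument of \cite{JLP08}. Write $\zeta(z)$ for the first time $B$ hits $z$.

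\begin{lemma}\label{lem:chain}
Let $m\ge4$ and $z_j=j\eta$, where $0<2m\eta<g_0$. Let $D_j$ be the event that $B$ does not visit $z_j$ between $\zeta(z_{j-2})$ and $\zeta(0)$. Then
\[
\PP\Bigl[\bigcup_{m<j\le2m}D_j\Bigr]\le\frac C{\log m}.
\]
\end{lemma}

\begin{proof}
By gambler's ruin, $\PP[D_j]=2/j$. Let $D_j^*$ be the event that $j$ is the largest index in $(m,2m]$ for which $D_j$ occurs. On $D_j$, the events with larger index are decided by time $\zeta(z_{j-2})$. The strong Markov property at that time gives, for $2<i<j$,
\[
\PP[D_i\mid D_j^*]=\PP[D_i\mid D_j]=\frac2{j-i+2}\cdot\frac{2/i}{2/j}\ge\frac2{j-i+2}.
\]
So, given any of the disjoint events $D_j^*$, the expected number of $i\in(m/2,2m]$ for which $D_i$ occurs is at least $c\log m$. Without conditioning it is at most $8$.
\end{proof}

\section{Finitely many cut times}
\label{sec:finite}

In this section we assume $S(\eps^+)<\infty$ and set $b_l=\log(2+1/\eps^+_{s_l})$. The sequence $b_l$ is nondecreasing and $\sum1/b_l<\infty$, so $b_l/l\to\infty$. Fix a large $l$ and put
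\[
\eps=\eps^+_{s_{l-1}},\qquad m=\lfloor\eps^{-1/4}\rfloor,\qquad z_j=\frac{j}{m}\,2^{-l-1}.
\]
We may assume that $2^l\le\eps^{-1/8}$, and hence that $z_j-z_{j-1}>2\sqrt\eps$. For $m\le j\le2m$, let $t_j=\min\{n:g_n\le z_j\}$. These times decrease from $t_m=s_{l+1}$ to $t_{2m}=s_l$, and by \eqref{eq:basic}
\begin{equation}\label{eq:tj}
z_j-2\eps\le g_{t_j}\le z_j .
\end{equation}
For $m<j\le 2m$, define
\[
H_j=\bigl\{X[0,t_j]\cap X[t_{j-1},\infty)\ne\emptyset\bigr\}.
\]
On $H_j$ there is no cut time in $[t_j,t_{j-1})$. The next lemma says that the past $X[0,t_j]$ is almost as easy to hit as the whole milestone $z_j$.

\begin{lemma}\label{lem:past}
We have $\PP[H_j]\ge z_{j-1}/z_j-C2^l\sqrt\eps$.
\end{lemma}

\begin{proof}
Write $t=t_j$, $t'=t_{j-1}$ and $A=X[0,t]$. By \eqref{eq:lastexit} and \eqref{eq:energy},
\begin{equation}\label{eq:Hj}
\PP[H_j\mid\FF_t]=\sum_yG_{t'-t}(X_t,y)e_A(y)\ge\frac1{W_t}\min_{i\le t}G_{t'}(X_t,X_i).
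\end{equation}
Since $\mu$ is symmetric, the minimum has the same law as $\min_{i\le t}G_{t'}(o,X_i)$. The process $g_{t'}-G_{t'}(o,X_i)$ is a nonnegative submartingale, and its mean at time $t$ is $g_{t'}-g_{t'+t}\le t'p_{t'}\le\eps$. So the event $E$ that the minimum in \eqref{eq:Hj} is at least $g_{t'}-\sqrt\eps$ has probability at least $1-\sqrt\eps$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Hj2}
\PP[H_j]\ge(g_{t'}-\sqrt\eps)\,\EE[\one_E/W_t]\ge(g_{t'}-\sqrt\eps)\frac{(1-\sqrt\eps)^2}{\EE W_t}.
\end{equation}

To bound $\EE W_t$, let $s=s_{l-1}$. Then
\[
\EE W_t-g_t\le\frac2t\sum_{i<t}(g_i-g_t)=\frac2t\sum_{k<t}(k+1)p_k\le\frac{2g_0s}{s_l}+4\eps .
\]
As $g_s\ge2^{-l+1}-2\eps$, we also have
\[
2^{-l-1}\le g_s-g_{s_l}\le\eps\bigl(1+\log(s_l/s)\bigr).
\]
Together with $2^l\le\eps^{-1/8}$, this gives $g_0s/s_l\le\eps$ for large $l$. Thus $\EE W_t\le z_j+6\eps$. The lemma now follows from \eqref{eq:Hj2}, \eqref{eq:tj} and $z_j\ge2^{-l-1}$.
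\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:test}(i)]
Let $z_j'=z_j-2\sqrt\eps$, and define
\[
E_j=\bigl\{B>z_j'\text{ on }[0,T_{t_j}]\bigr\},\qquad
R_j=\bigl\{B\ge z_j'\text{ somewhere in }[T_{t_{j-1}},\zeta(0)]\bigr\}.
\]
By \eqref{eq:min} and \eqref{eq:tj}, $\PP[E_j^c]\le\sqrt\eps$. By gambler's ruin,
\[
\PP[R_j]\le\frac{\EE B(T_{t_{j-1}})}{z_j'}=\frac{g_{t_{j-1}}}{z_j'}\le\frac{z_{j-1}}{z_j}+C2^l\sqrt\eps .
\]
If $X_n=X_i$, then $B(T_n)=B(T_i)$. Hence $H_j\cap E_j\subset R_j$, and Lemma~\ref{lem:past} shows that the two events nearly coincide:
\begin{equation}\label{eq:coincide}
\PP[R_j\setminus H_j]\le\PP[R_j]-\PP[H_j]+\PP[E_j^c]\le C2^l\sqrt\eps .
\end{equation}

On $E_{j-1}$ we have $T_{t_{j-1}}<\zeta(z_{j-2})$, because $z'_{j-1}>z_{j-2}$. Therefore $E_{j-1}\cap D_j^c\subset R_j$, where $D_j$ is the event in Lemma~\ref{lem:chain}. It follows that
\[
H_j^c\subset D_j\cup E_{j-1}^c\cup(R_j\setminus H_j).
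\]
A cut time in $[s_l,s_{l+1})$ forces some $H_j$ with $m<j\le2m$ to fail. By Lemma~\ref{lem:chain} and \eqref{eq:coincide}, this has probability at most
\[
\frac C{\log m}+Cm2^l\sqrt\eps\le\frac C{\log m}+C\eps^{1/8}\le\frac C{b_{l-1}} .
\]
These bounds are summable, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Infinitely many cut times}
\label{sec:infinite}

We now use as milestones the level sets of $q_A$, where $A$ is the past of the walk. We first state two lemmas, whose proofs are in the appendices.

Let $A$ be finite and nonempty, and let $\tau_A=\min\{n\ge0:X_n\in A\}$. For a finite set $F$, define the gain in capacity
\[
\Delta_A(F)=\Cp(A\cup F)-\Cp A
\]
and the capacity for the walk killed on $A$,
\[
\Cp_AF=\sum_{x\in F\setminus A}e^A_F(x),\qquad
e_F^A(x)=\PP_x\bigl[X_n\notin F\text{ for }1\le n<\tau_A\bigr].
\]
Like any capacity of a symmetric transient chain, $\Cp_A$ is monotone and subadditive.

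The first lemma bounds the capacity that can be gained without crossing a given milestone.

\begin{lemma}\label{lem:gain}
We have
\begin{equation}\label{eq:gain}
\Delta_A(F)=\sum_{x\in F}e_{A\cup F}(x)q_A(x),
\end{equation}
and $\Delta_A$ is subadditive. If $q_A\le v$ on $F$, then
\begin{equation}\label{eq:twobounds}
\Delta_A(F)\le v\Cp(A\cup F)\qquad\text{and}\qquad\Delta_A(F)\le v^2\Cp_AF .
\end{equation}
\end{lemma}

The second lemma is where the homogeneity of the walk matters most. Let
\[
\Theta(n)=\sup_{A,x}\ \EE_x\bigl[\Cp_AX[0,n\wedge\tau_A)\bigr].
\]
This function is nondecreasing, and it is subadditive by the Markov property. Trivially $\Theta(n)\le n$. For barely transient walks it is far smaller.

\begin{lemma}\label{lem:cover}
For all $n\ge1$, we have $\Theta(n)\le2^{17}g_0^4\,(\eps_n^-)^{-5}$.
\end{lemma}

Put $A_t=X[0,t]$ and $C_t=\Cp A_t$. For $t\ge1$ let
\[
y_t=e_{A_t}(X_t)=\PP[t\text{ is a cut time}\mid\FF_t],\qquad w_t=q_{A_{t-1}}(X_t).
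\]
By \eqref{eq:gain},
\begin{equation}\label{eq:increment}
C_t-C_{t-1}=w_ty_t\in[0,1],
\end{equation}
and $C_0\le1$. So cut times weighted by $w_t$ have an expected count that telescopes. This device is akin to Lawler's estimate for one walk avoiding two others \cite{L91}. For $l\ge1$, set
\begin{gather*}
n_l=\lceil g_0\rceil2^{l+4}s_{l+4},\qquad \Lambda_l=1+\log(1+\Theta(n_l)),\\
I_l=\{1\le t\le n_l:2^l<C_t\le2^{l+1}\},\qquad
N_l=2^{-l}\sum_{t\in I_l}w_t\one\{t\text{ is a cut time}\}.
\end{gather*}
The event $\{t\in I_l\}$ belongs to $\FF_t$, and by \eqref{eq:increment}
\begin{equation}\label{eq:mass}
\sum_{t\in I_l}w_ty_t\le2^{l+1}.
\end{equation}

\begin{proposition}\label{prop:moments}
We have $\EE N_l\ge1/4$ and $\EE N_l^2\le33\Lambda_l$. If $k\ge l+2$, then $\EE[N_lN_k]\le8$.
\end{proposition}

\begin{proof}
By \eqref{eq:energy},
\[
\EE W_{n_l}\le\frac2{n_l}\sum_{i<n_l}g_i\le2\cdot2^{-l-4}+\frac{2g_0s_{l+4}}{n_l}\le2^{-l-2}.
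\]
So $C_{n_l}>2^{l+1}$ with probability at least $1/2$. On this event the sum in \eqref{eq:mass} is at least $2^l-1\ge2^{l-1}$. This proves the first bound.

For the other two, fix $t$ and $k\ge l$, and condition on $\FF_t$, with $t\in I_l$. Write $\PP'$ and $\EE'$ for the conditional law and expectation. Let $A=A_t$, let $\tau$ be the first time after $t$ at which the walk is in $A$, and set
\[
F=\{X_s:t<s<\tau,\ s\le n_k\},\qquad q^*=\max_Fq_A ,
\]
with $q^*=0$ if $F$ is empty. The process $q_A(X_{s\wedge\tau})$, $s\ge t+1$, is a nonnegative martingale with mean $y_t$. Hence the milestone $v$ is reached with probability
\begin{equation}\label{eq:reach}
\PP'[q^*\ge v]\le y_t/v .
\end{equation}
For $s>t$, the conditional probability given $\FF_s$ that both $t$ and $s$ are cut times is $\one_{\{s<\tau\}}y_s$. By \eqref{eq:increment},
\[
\EE'\sum_{s\in I_k,\ s>t}w_s\one\{t\text{ and }s\text{ are cut times}\}=\EE'Z,\qquad
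Z=\sum_{s\in I_k,\ t<s<\tau}(C_s-C_{s-1}).
\]
Moreover $Z\le\min\{2^{k+1},\Delta_A(F)\}$.

Suppose that $k\ge l+2$. If $Z>0$, then $\Cp(A\cup F)>2^k\ge2\Cp A$, so the first bound in \eqref{eq:twobounds} forces $q^*>1/2$. Thus $\EE'Z\le2^{k+2}y_t$. Every time in $I_k$ comes after every time in $I_l$. Multiplying by $2^{-l-k}w_t$, summing over $t\in I_l$ and using \eqref{eq:mass}, we get $\EE[N_lN_k]\le8$.

Now suppose that $k=l$. If $q^*\le1/2$, the first bound in \eqref{eq:twobounds} gives $\Delta_A(F)\le2q^*\Cp A$. So in all cases $Z\le2^{l+2}q^*$. Let $u=1/(1+\Theta(n_l))$. By \eqref{eq:reach},
\begin{equation}\label{eq:high}
\EE'[Z;\,q^*>u]\le2^{l+2}y_t\bigl(1+\log(1/u)\bigr)=2^{l+2}y_t\Lambda_l .
\end{equation}
Below the milestone $u$ we use the second bound in \eqref{eq:twobounds}. For $v=u,u/2,u/4,\dots$, let $F_v=\{x\in F:v/2<q_A(x)\le v\}$. This set is empty unless the walk crosses the milestone $v/2$ before time $\tau$. In that case it lies in the part of the path that starts at the first crossing, lasts at most $n_l$ steps and stops on hitting $A$. The strong Markov property and \eqref{eq:reach} give
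\[
\EE'\Delta_A(F_v)\le v^2\cdot\frac{2y_t}{v}\cdot\Theta(n_l).
\]
Points at which $q_A=0$ contribute nothing to $\Delta_A$. By subadditivity,
\[
\EE'[Z;\,q^*\le u]\le4uy_t\Theta(n_l)\le4y_t .
\]
With \eqref{eq:high}, this yields $\EE'Z\le2^{l+3}y_t\Lambda_l$. Adding the diagonal terms, where $w_t^2\le w_t$, we obtain
\[
\EE N_l^2\le2^{-2l}\bigl(1+2^{l+4}\Lambda_l\bigr)\,\EE\sum_{t\in I_l}w_ty_t\le33\Lambda_l .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:test}(ii)]
Let $b_l=\log(2+1/\eps^-_{s_l})$. This sequence is nondecreasing, and $\sum1/b_l=\infty$ by Lemma~\ref{lem:blocks}. The subadditivity of $\Theta$ and Lemma~\ref{lem:cover} give $\Lambda_l\le C(l+b_{l+4})$. Cauchy's condensation test shows that $\sum1/(l+b_{l+4})=\infty$. Since $\Lambda_l$ is nondecreasing, the sum of $1/\Lambda_l$ over even $l$ also diverges.

Given $L<L'$, let $N=\sum N_l/\Lambda_l$ and $\Sigma=\sum1/\Lambda_l$, both sums being over even $l\in[L,L']$. By Proposition~\ref{prop:moments},
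\[
\PP[N>0]\ge\frac{(\EE N)^2}{\EE N^2}\ge\frac{\Sigma^2/16}{33\Sigma+8\Sigma^2},
\]
and the right side tends to $1/128$ as $L'\to\infty$. All times in $I_l$ are at least $2^l-1$. Hence there are infinitely many cut times with probability at least $1/128$, and Remark~\ref{rem:01} finishes the proof.
\end{proof}

\section{Walks with finitely many cut times}
\label{sec:groups}

\subsection{The line and the plane}
\label{sec:lattices}

Let $V(r)=(\log r)^\alpha(\log\log r)^\beta$ with $\alpha\ge1$. Consider symmetric measures such that, for large $|x|$,
\[
\mu(x)\asymp\frac{V(|x|)}{|x|^2}\quad\text{on }\ZZ,\qquad
\mu(x)\asymp\frac{V(|x|)}{|x|^4\log|x|}\quad\text{on }\ZZ^2 .
\]
In dimension $d=1,2$, the characteristic function satisfies
\[
1-\hat\mu(\theta)\asymp\sum_x\mu(x)\min\{1,|\theta|^2|x|^2\}\asymp|\theta|^dV(1/|\theta|)
\]
near $\theta=0$. Elsewhere on the torus $\hat\mu$ is bounded away from $1$. Fourier inversion gives $p_n\asymp1/(nV(n))$, so Corollary~\ref{cor:test} applies whenever the walk is transient. There are two such cases.

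\begin{itemize}
\item If $\alpha>1$, the terms of the series are of order $1/(n\log n\log\log n)$. The walk has infinitely many cut times, although its Green function decays too slowly for the test of \cite{HH23}.
\item If $\alpha=1$ and $\beta>1$, the terms are of order $1/(n\log n\,(\log\log n)^2)$. The walk is transient and has finitely many cut times.
\end{itemize}

In particular, a symmetric walk on $\ZZ^2$ with $\mu(x)\asymp|x|^{-4}(\log\log|x|)^2$ is transient and has only finitely many cut times.

\subsection{General groups}

Any recurrent walk can be turned into an example by subordination. We prove this in Appendix~\ref{app:sub}.

\begin{proposition}\label{prop:sub}
Suppose that an infinite group $\Gamma$ carries a recurrent symmetric walk whose steps generate $\Gamma$. Then it carries a transient symmetric walk of full support with $S(\eps^+)<\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:groups}]
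We use the theorems of Gromov and Varopoulos, for which see \cite{VSC92,W00}. A finitely generated group has either at most quadratic or at least cubic growth. In the first case its finitely supported symmetric walks are recurrent. In the second it satisfies the Nash inequality of dimension three.

Suppose that (b) fails. The Nash inequality of a subgroup holds on each of its cosets, and therefore on $\Gamma$. The Dirichlet form of a generating measure dominates a multiple of that of any finite set of elements. Hence $p_n=O(n^{-3/2})$ for every symmetric walk whose steps generate $\Gamma$. By \cite{HH23}, a chain with $P^n(x,y)=O(n^{-d/2})$ for some $d>2$ has infinitely many cut times almost surely. So (a) fails.

Suppose that (b) holds. We build a recurrent walk in the manner of Dudley \cite{D62}. Enumerate $\Gamma=\{x_1,x_2,\dots\}$ and let the walk, in continuous time, make each of the steps $x_k^{\pm1}$ at a rate $c_k>0$. Once $c_1,\dots,c_k$ are chosen, the walk that uses only these steps is recurrent. Choose $u_k$ so that its expected time at $o$ before time $u_k$ is at least $k$, and require that $\sum_{i>k}c_i\le1/u_k$. The full walk makes no other step before time $u_k$ with probability at least $e^{-2}$. Its expected time at $o$ is thus at least $e^{-2}k$ for every $k$, and it is recurrent. Now (a) follows from Proposition~\ref{prop:sub} and Theorem~\ref{th:test}(i).
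\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

Translation invariance does not force a transient walk to have infinitely many cut times. For symmetric walks with regular return probabilities, the return probabilities alone decide the matter, and the geometry of the group plays no further role. In both halves of the proof, the probability of a cut time in a block on which $g_n$ halves is governed by $1/\log(1/(np_n))$. This is the probability that the index chain of optimal milestoning passes some level without backtracking, when the levels are as finely spaced as the walk can resolve.

Two cases are not settled here. If $np_n$ oscillates so strongly that $S(\eps^+)=\infty$ and $S(\eps^-)<\infty$, Theorem~\ref{th:test} gives no answer. We expect that a test of Wiener type is needed there. Also, we have used symmetry in both directions of the test, and we do not know its counterpart for nonsymmetric walks.

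\appendix

\section{Proof of Lemma~\ref{lem:gain}}

Since $Ge_{A\cup F}=1$ on $A$ and $G$ is symmetric, \eqref{eq:lastexit} gives
\[
\Cp A=\langle e_A,Ge_{A\cup F}\rangle=\sum_xe_{A\cup F}(x)\bigl(1-q_A(x)\bigr).
\]
As $q_A=0$ on $A$, this is \eqref{eq:gain}. Subadditivity follows because $e_{A\cup F}(x)$, for $x\in F$, can only decrease when $F$ is enlarged. The first bound in \eqref{eq:twobounds} is immediate.

For the second bound we may assume $F\cap A=\emptyset$. Let $G^A(x,y)$ be the expected number of visits to $y$ before time $\tau_A$, starting from $x$. This kernel is symmetric. Decomposing according to the last visit to $F$, we have
\begin{equation}\label{eq:killed}
\PP_x[X\text{ visits }F\text{ before }\tau_A]=\sum_{y\in F}G^A(x,y)e^A_F(y),
\end{equation}
and, for $y\in F$,
\[
q_A(y)=\sum_{x\in F}G^A(y,x)e_{A\cup F}(x).
\]
Multiply the last identity by $e_F^A(y)$ and sum over $y\in F$. The left side of \eqref{eq:killed} is $1$ for $x\in F$, so
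\[
\sum_{x\in F}e_{A\cup F}(x)=\sum_{y\in F}e^A_F(y)q_A(y)\le v\Cp_AF .
\]
Inserting this into \eqref{eq:gain} proves the second bound. \qed

\section{Proof of Lemma~\ref{lem:cover}}

Fix $A$, $n$ and a starting point outside $A$. Write
\[
\eps=\eps_n^-\le1,\qquad\theta=\eps/8,\qquad\kappa=\eps/(8g_0).
\]
For $z\notin A$, let $U(z)=\{y:G^A(z,y)\ge\theta\}$. This set contains $z$ and is disjoint from $A$. By \eqref{eq:killed}, each of its finite subsets has $\Cp_A$ at most $1/\theta$. We will cover the path by such sets. Let $\rho_0=0$, and, as long as $\rho_i<\tau_A$, let $\rho_{i+1}$ be the first time after $\rho_i$ at which the walk is outside $U(X_{\rho_i})$. Then
\begin{equation}\label{eq:covering}
\Cp_AX[0,n\wedge\tau_A)\le\theta^{-1}\,\#\{i:\rho_i<n\wedge\tau_A\}.
\end{equation}

Let $2^J\le n<2^{J+1}$. The \emph{scale} of $z\notin A$ is the smallest $R\in\{1,2,4,\dots,2^J\}$ such that $\PP_z[\tau_A\le R]>\kappa$. If there is no such $R$, the scale is $2^J$. Since $\eps\sum_{k\le n}1/k\le g_0$, the number of scales is $J+1\le2g_0/\eps$.

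\smallskip
\emph{Step 1: the time spent in $U(z)$.} We claim that if $z$ has scale $R$ and $\sigma$ is the exit time from $U(z)$, then
\begin{equation}\label{eq:stay}
\EE_z[\sigma\wedge R]\ge\kappa^2R/8 .
\end{equation}
This is clear for $R=1$. Otherwise let $r=R/2$, so that $\PP_z[\tau_A\le r]\le\kappa$. Let $Q$ be the restriction of $P$ to the complement of $A$. A loop of length $2r$ that meets $A$ does so in its first or its second half. By time reversal and \eqref{eq:basic},
\[
Q^{2r}(z,z)\ge p_{2r}-2\kappa p_r\ge\frac\eps{2r}-\frac{2\kappa g_0}r=\frac\eps{4r}.
\]
Put $f(y)=\sum_{j\ge r}Q^j(y,z)$, with $f=0$ on $A$. Since $Q$ is a positive semidefinite contraction, $Q^j(z,z)$ is nonincreasing in $j$, and so $f(z)\ge\eps/4$. Moreover $f\le G^A(z,\cdot)\le g_0$, and outside $A$ we have
\[
0\le f-Pf=Q^r(\cdot,z)\le g_0/r .
\]
Optional stopping at time $\sigma\wedge k$, with $k=\lfloor\kappa r/2\rfloor$, gives
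\[
\frac\eps4\le f(z)\le\theta+g_0\PP_z[\sigma>k]+\frac{kg_0}r\le\frac{3\eps}{16}+g_0\PP_z[\sigma>k].
\]
Thus $\sigma\ge k+1>\kappa R/4$ with probability at least $\kappa/2$, which proves \eqref{eq:stay}.

\smallskip
\emph{Step 2: counting at one scale.} Fix $R$, and call $\rho_i$ \emph{marked} if $\rho_i<n\wedge\tau_A$ and $X_{\rho_i}$ has scale $R$. At each marked time $t$ that is not in an earlier window, open a window $[t,t+R)$.

The sum of $(\rho_{i+1}-\rho_i)\wedge R$ over the marked times of one window is at most $2R$. By \eqref{eq:stay}, each term has conditional mean at least $\kappa^2R/8$ given $\FF_{\rho_i}$. So, given the past at its opening, a window contains on average at most $16/\kappa^2$ marked times.

If $R<2^J$, then with conditional probability at least $\kappa$ the walk hits $A$ by time $t+R$, and no further window is opened. If $R=2^J$, there are at most two windows. In both cases the expected number of windows is at most $1/\kappa$, and the expected number of marked times is at most $16/\kappa^3$.

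\smallskip
Summing over the scales in \eqref{eq:covering}, we obtain
\[
\Theta(n)\le\frac8\eps\cdot\frac{2g_0}\eps\cdot\frac{16}{\kappa^3}=2^{17}g_0^4\,\eps^{-5}.
\]
This proves the lemma. \qed

\section{Proof of Proposition~\ref{prop:sub}}
\label{app:sub}

Let $P_0$ be the kernel of the recurrent walk, taken lazy. Let $\nu$ be the spectral measure of $L=I-P_0$ at $\delta_o$, which lives on $[0,1]$. Since $\Gamma$ is infinite, $\nu(\{0\})=0$. Recurrence means that $\int d\nu/\lambda=\infty$.

\smallskip
\emph{Step 1: subordination.} Let $\psi\not\equiv0$ be concave and nondecreasing on $[0,1]$, with $\psi(0)=\psi(0+)=0$. Then $\psi(\lambda)=\int\min\{\lambda,r\}\,\pi(dr)$ for a measure $\pi$ on $(0,1]$ with $\int r\,\pi(dr)=\psi(1)$. The operator
\[
P=\frac12I+\frac1{2\psi(1)}\int r\,e^{-L/r}\,\pi(dr)
\]
is the kernel of a lazy symmetric walk of full support. We have $I-P=\chi(L)$, where
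\[
\frac{\psi}{4\psi(1)}\le\chi\le\frac{\psi}{2\psi(1)}.
\]
For this walk, therefore,
\begin{equation}\label{eq:spectral}
p_n\le\int e^{-cn\psi}\,d\nu,\qquad
c\int\frac{e^{-Cn\psi}}{\psi}\,d\nu\le g_n\le C\int\frac{d\nu}{\psi}.
\end{equation}

\smallskip
\emph{Step 2: a critical normalization.} Let $\phi$ be the least concave majorant of $\lambda\mapsto\nu[0,\lambda]$ on $[0,1]$. It is continuous and nondecreasing, with $\phi(0)=0$ and $\phi(1)=1$. We claim that $\int d\nu/\phi=\infty$. If not, then
\[
\frac{\nu[0,\lambda]}{\phi(\lambda)}\le\int_{(0,\lambda]}\frac{d\nu}{\phi}\to0\qquad\text{as }\lambda\to0 .
\]
Hence $\nu[0,\lambda]\le\phi(\lambda)/2+C\lambda$ on $[0,1]$. The right side is concave, so $\phi(\lambda)\le2C\lambda$, which contradicts recurrence.

The image $\omega$ of $\nu$ under $\phi$ thus satisfies $\omega(0,u]\le u$ and $\int d\omega/u=\infty$. Integration by parts gives
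\begin{equation}\label{eq:omega}
\int_{(a,b]}\frac{d\omega}u\le1+\log\frac ba,\qquad\int e^{-tu}\,d\omega\le\frac1t .
\end{equation}

\smallskip
\emph{Step 3: the choice of $\psi$.} Let $K_l=e^{l^2}$ and $a_1=1$. The atoms of $d\omega/u$ have mass at most $1$, so we can choose $a_{l+1}<a_l$ recursively with
\[
2^{-l}K_l\le\int_{(a_{l+1},a_l]}\frac{d\omega}u\le2^{-l}K_l+2 .
\]
By \eqref{eq:omega}, $a_{l+1}/a_l\le\exp(1-2^{-l}K_l)$. Define
\[
\Psi(u)=\sum_{l\ge1}K_l\min\{u,a_l\},\qquad\psi=\Psi\circ\phi .
\]
Step 1 applies to $\psi$, and in \eqref{eq:spectral} we may replace $(\psi,\nu)$ by $(\Psi,\omega)$.

On $(a_{l+1},a_l]$ we have $\Psi(u)\ge K_lu$. So this interval contributes at most $2^{-l}+2/K_l$ to $\int d\omega/\Psi$, and the walk is transient.

Now let $l$ be large and $k_l=\lceil1/a_l\rceil$. On $J_l=(K_{l+1}a_{l+1},a_l]$ we have
\[
\Psi(u)\le2K_lu+2K_{l+1}a_{l+1}\le4K_lu .
\]
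By \eqref{eq:omega},
\[
\int_{J_l}\frac{d\omega}\Psi\ge\frac{2^{-l}K_l-1-\log K_{l+1}}{4K_l}\ge2^{-l-3}.
\]
Since $k_l\Psi\le1$ on $J_{l+1}$, \eqref{eq:spectral} gives $g_{k_l}\ge c2^{-l}$. Hence there is a fixed $l_0$ such that $s_{l+l_0}\ge k_l$ for all large $l$.

Finally, $\Psi(u)\ge K_lu$ for $u\le a_l$, and $\Psi(u)\ge u+K_la_l$ for $u>a_l$. For $n\ge k_l$, \eqref{eq:spectral} and \eqref{eq:omega} give
\[
np_n\le\frac1{cK_l}+\frac{e^{-cK_l}}c\le\frac C{K_l}.
\]
Thus $\log(2+1/\eps^+_{s_{l+l_0}})\ge l^2/2$ for large $l$, and $S(\eps^+)<\infty$ by Lemma~\ref{lem:blocks}. \qed

\end{document}
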